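\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\isod}{isod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sub}[lemma]{}

\begin{document}

\title{\bf A dimension count for equianalytic and equisingular families of curves}
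\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

We study those deformations of a reduced compact curve $C$ in a smooth complex
surface $S$ which keep the analytic, respectively the topological, type of every
singular point. They are parametrized by the Hilbert schemes $H^{ea}_S$ and
$H^{es}_S$; a prime will stand for either $ea$ or $es$. The main theorem of Greuel
and Lossen (\cite{GL}, Theorem 3.7) bounds the dimension of $H'_S$ at $C$ from below,
shows that $H'_S$ is smooth there if a sheaf $\kn'_{C/S}$ has no $H^1$, and gives
numerical criteria for this vanishing. We give an elementary proof of the whole
theorem (Theorem \ref{main}). The curve may be reducible, with arbitrary
singularities, and $S$ need be neither algebraic nor compact.

The first two assertions are read off from one chain of inequalities,
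\[
\chi(\kn'_{C/S})\;\le\;\dim(H_S,C)-\tau'(C)\;\le\;\dim(H'_S,C)\;\le\;h^0(\kn'_{C/S}),
\]
where $H_S$ is the full Hilbert scheme and $\tau'(C)$ is the number of conditions
which the singularities impose at first order. For the middle inequality it is enough
to exhibit one sufficiently large family, and its base need only map finitely to
$H_S$. So we never have to lift an equisingular deformation, to prove that its
sections are unique, or to know that the equisingular stratum is smooth. The family
is obtained in \S 1 by setting Taylor coefficients equal to zero, one blowing up at a
time. The outer inequalities are proved in \S 2. The vanishing criteria follow in \S 3
from Serre duality, and \S 4 contains the lower bound for the isomorphism defects
occurring in them. We also obtain the $4d$--criterion for plane curves without
proving that a generic polar is irreducible (Corollary \ref{4d}). Some examples are
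given in \S 5. The existence of the Hilbert schemes is presupposed by the statement
and is not reproved. Beyond it we quote only textbook results: embedded resolution of
curves, Krull's principal ideal theorem, Riemann--Roch and duality on curves and, in
the equianalytic case only, the versal deformation of a plane curve singularity.

In \cite{GL}, smoothness is proved by gluing local liftings, which exist by Wahl's
smoothness theorem \cite{Wa}. The dimension bound is taken from Laudal's obstruction
theory \cite{La}, and the criteria from a vanishing theorem of Greuel and Karras
\cite{GK}. For later accounts see \cite{GLS1}, \S 2, and \cite{GLS3}, Theorem 2.2.40.
All earlier proofs of the equisingular case known to us depend on Wahl's theorem. Its
simplest known proof (\cite{CGL}, \S 2; \cite{GLS2}, II.2) introduces equisingular
deformations of the parametrization, constructs a semiuniversal one, and compares it
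with the deformations of the equation. The main simplification here is that this
theory is replaced by two short computations at first order, Lemmas \ref{branch}
and \ref{ideal}.

Several of the ideas are old. Counting multiplicity conditions against free
infinitely near points goes back to Enriques. Formulas for the equisingular stratum
in such terms are found in \cite{Wl}, \cite{KP} and \cite{dJ}; the last paper also
computes the equisingularity ideal from a resolution. Global families of plane curves
are studied through local strata in \cite{DH}. Lemma \ref{hilb} is the standard
estimate for Hilbert schemes (cf.\ \cite{Ko}, I.2), and Lemma \ref{length} together
with duality is the argument of \cite{GK}, reduced to what is needed. We prove both.
The use of a pencil in Corollary \ref{4d} is an argument of Cayley--Bacharach type,
related to the use of Jacobian syzygies by du Plessis and Wall (cf.\ \cite{Di}).

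\section{Equisingular deformations and blowing up}

In this paragraph we show that a deformation of a singularity can be made
equianalytic or equisingular at the cost of at most $\tau'$ dimensions of its base.

\begin{sub}\label{def}{\rm
Let $\ko=\C\{u,v\}$, with maximal ideal $\fm$, and let $h\in\fm^2$ be reduced of
order $M$. A {\sl deformation} of $h$ over a complex space germ $T$ is an element
$H\in\ko_{\C^2\times T,0}$ restricting to $h$. It is {\sl equianalytic} if the family
$\{H=0\}$ is trivial. Any section of $\C^2\times T\to T$ can be translated to the
trivial section $u=v=0$, and $H$ is {\sl equimultiple} along the latter if
$H\in(u,v)^M$. We may then blow up the section. In the chart $v=uw$ the strict
transform is $H(u,uw)/u^M$, and the reduced total transform is $u$ times the strict
transform.

We use Wahl's definition of equisingularity in its recursive form (\cite{CGL},
Definition 2.2): $H$ is {\sl equisingular along a section} if it is equimultiple
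along it and if, unless $h$ is a node, the reduced total transform is equisingular at
each singular point of its special fibre. Here {\sl equisingular} means equisingular
along some section. This property holds for constant deformations and is preserved by
base change, by coordinate changes over $T$ and by multiplication with units. All
inductions below are on the number of blowing ups needed to reach a reduced total
transform with only nodes.

Let $I'(h)$ be the set of $k\in\ko$ such that the first order deformation $h+\eps k$
$(\eps^2=0)$ is equianalytic, respectively equisingular. Then $I^{ea}(h)$ is the
ideal $j(h)=(h,h_u,h_v)$, and $I^{es}(h)$ is an ideal by Lemma \ref{ideal}. We put
$\tau'(h)=\dim_\C\ko/I'(h)$; thus $\tau^{ea}=\tau$ is the Tjurina number. At first
order a section has the form $(u,v)=(a\eps,b\eps)$, and translating it to the trivial
section turns $h+\eps k$ into
\begin{equation}\label{transl}
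h+\eps(k+\xi h),\qquad \xi=a\partial_u+b\partial_v .
\end{equation}
}\end{sub}

\begin{sub}\label{pairs}{\rm
To keep track of the exceptional curves we consider {\sl pairs} $(f,\ell)$, where
$f\in\fm$, $\ell\in\{1,u,uv\}$, and $\ell f$ is reduced and lies in $\fm^2$. Only $f$
will be deformed. Put $m=\ord f$, and let $W$ be the space of translations which fix
$\ell$, that is $\C^2$, $\{u=0\}$, respectively $\{0\}$. We also regard the elements
of $W$ as constant vector fields.

If $\ell f$ is a node, put $Y=\emptyset$. Otherwise blow up the origin, and let $Y$
be the set of points where the strict transform of $f$ meets the exceptional curve.
At $y\in Y$ the reduced total transform of $\ell f$ is $\ell_yf_y$, where $f_y$ is the
strict transform of $f$ and $\ell_y$ defines one smooth branch or two transversal
ones. In suitable coordinates $(f_y,\ell_y)$ is again a pair. For a deformation $F$
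of $f$, with strict transforms $F_y$, the definition says:
\begin{equation}\label{rec}
\begin{array}{c}
\ell F\text{ is equisingular along the trivial section}\\[0.3ex]
\Longleftrightarrow\quad F\in(u,v)^m\text{ and }\ell_yF_y
\text{ is equisingular for all }y\in Y.
\end{array}
\end{equation}
Indeed, $\ell$ is a monomial, and at a singular point outside $Y$ the reduced total
transform of $\ell F$ is a unit times a constant node. We set
\[
I(f,\ell)=\{g\in\ko\mid \ell\cdot(f+\eps g)\text{ is equisingular}\},
\]
so that $I(f,1)=I^{es}(f)$. The first lemma will ensure that a singular section
cannot leave a branch which is kept fixed.
}\end{sub}

\begin{lemma}\label{branch}
Let $h=vp$ be reduced, $p\in\fm$. If $h+\eps k$ is equisingular along the trivial
section, then $u\,p(u,0)$ divides $k(u,0)$.
\end{lemma}

\pf If $h$ is a node, then $p(u,0)$ has order $1$ and $k\in\fm^2$. Otherwise let
$M=\ord h$ and write $p=u^{M-1}p_1$, $k=u^Mk_1$ in the chart $v=uw$. The reduced
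total transform $w\cdot up_1+\eps\,uk_1$ is equisingular at the origin of the chart,
along some section $(a\eps,b\eps)$. After the translation (\ref{transl}), its
$\eps$--term restricts on $w=0$ to $uk_1+b\,up_1$. By induction this is divisible on
$w=0$ by $u\cdot up_1$. Hence $p_1(u,0)$ divides $k_1(u,0)$. Now multiply by
$u^M$.\eop

\begin{lemma}\label{ideal}
For each pair, $I(f,\ell)$ is an ideal of finite colength $\tau(f,\ell)$. It satisfies
$(f)+Wf\subset I(f,\ell)\subset\fm^{m-1}$ and
\begin{equation}\label{count}
\tau(f,\ell)\;\ge\;\binom{m+1}{2}-\dim W+\sum_{y\in Y}\tau(f_y,\ell_y).
\end{equation}
\end{lemma}

\pf Let $I_0$ be the set of $g$ for which $\ell(f+\eps g)$ is equisingular along the
trivial section. Choose linear coordinates $s,t$ such that $s=0$ is not tangent to
$f$. Then $Y$ lies in the chart $t=sw$. By (\ref{rec}) and induction, $I_0$ is the
kernel of the $\ko$--linear map
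\[
\fm^m\longrightarrow Q:=\bigoplus_{y\in Y}\ko_y/I(f_y,\ell_y),\qquad
g\longmapsto g(s,sw)/s^m .
\]
This map is onto. Namely, $Q/sQ$ is a quotient of $\C[w]/(f_m(1,w))$, where $f_m$ is
the leading form of $f$. By Nakayama's lemma $1,w,\dots,w^{m-1}$ therefore generate
$Q$ over $\C\{s\}$, and $w^i$ is the image of $s^{m-i}t^i$. So $I_0$ is an ideal of
colength $\binom{m+1}{2}+\sum_y\tau(f_y,\ell_y)$, and it contains $f$.

We claim that
\[
I(f,\ell)=I_0+Wf .
\]
By (\ref{transl}), $g\in I(f,\ell)$ if and only if $\ell f+\eps(\ell g+\xi(\ell f))$
is equisingular along the trivial section for some constant field
$\xi=a\partial_u+b\partial_v$. Suppose that this holds and that $v$ divides $\ell$,
say $\ell f=vp$. On $v=0$ the $\eps$--term is $b\,p(u,0)$, and $p(u,0)\neq0$ as
$\ell f$ is reduced. So $b=0$ by Lemma \ref{branch}. Likewise $a=0$ if $u$ divides
$\ell$. Thus only fields $\xi\in W$ occur, and for these the condition reads
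$g+\xi f\in I_0$. This proves the claim, and with it the inclusions and (\ref{count}).

Finally, for $\phi\in\fm$ and $\xi\in W$, the coordinate change
$\mathrm{id}+\eps\phi\xi$ fixes $\ell$ and the trivial section. Hence
$\phi\,\xi f\in I_0$, and $I_0+Wf$ is an ideal.\eop

\begin{proposition}\label{local}
Let $F$ be a deformation over $T$ of a reduced $f\in\fm^2$. There is a finite
morphism of germs $V\to T$ with $\dim V\ge\dim T-\tau'(f)$ such that the pull--back
of $F$ to $V$ is equianalytic, respectively equisingular.
\end{proposition}

\pf Let $g_1,\dots,g_\tau$ represent a basis of $\ko/j(f)$. By the versality theorem
(\cite{GLS2}, Corollary II.1.17), $F$ is isomorphic to the pull--back of
$f+\sum s_ig_i$ under some $\psi:T\to(\C^\tau,0)$. In the equianalytic case take
$V=\psi^{-1}(0)$, which is cut out by $\tau$ equations.

In the equisingular case we prove the statement for all pairs, with $\ell F$ and
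$\tau(f,\ell)$ in place of $F$ and $\tau'(f)$. Let $T_1\subset T\times(W,0)$ be
defined by the vanishing, at the variable point $z\in W$, of the $\binom{m+1}{2}$
Taylor coefficients of $F$ of order less than $m$ in $u,v$. Then
\[
\dim T_1\ge\dim T+\dim W-\binom{m+1}{2}.
\]
The fibre of $T_1\to T$ over $0$ consists of singular points of $\ell f$, hence of
$z=0$ alone, so this morphism is finite. Over $T_1$ translate by $z$. This fixes
$\ell$ and puts $F$ into $(u,v)^m$. Now apply the induction hypothesis to the $F_y$,
$y\in Y$, one after the other, each time passing to the new base. The resulting germ
$V$ is finite over $T$, and $\ell F$ is equisingular over $V$ by (\ref{rec}). By
(\ref{count}),
\[
\dim V\;\ge\;\dim T_1-\sum_{y\in Y}\tau(f_y,\ell_y)\;\ge\;\dim T-\tau(f,\ell).
\]
\eop

\begin{remark}{\rm
Equality is known to hold in (\ref{count}), but we do not need it. A reader who
grants Wahl's theorem, as \cite{GL} does, may skip \ref{pairs}--\ref{ideal} and take
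for $V$ the preimage under $\psi$ of the equisingular stratum. The inclusion
$I^{es}(f)\subset\fm^{m-1}$ is also immediate from (\ref{transl}).
}\end{remark}

\section{The Hilbert schemes at a compact curve}

\begin{sub}\label{setup}{\rm
Let $S$ be a smooth complex surface and $C\subset S$ a reduced compact curve. Let
$H_S$ be the Hilbert scheme (Douady space) of $S$, and let $H'_S$ be the space
representing the equianalytic, respectively equisingular, families of reduced curves.
We use only their defining properties. Morphisms of germs $V\to(H_S,C)$ correspond to
flat deformations of $C$ in $S$ over $V$, and these are given locally by one
equation. Morphisms $V\to(H'_S,C)$ correspond to those deformations which are
equianalytic, respectively equisingular, at each singular point of $C$. (Both
properties pass to the nearby fibres; for the second this follows by induction from
the case of a node.)

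Let $\ki\subset\ko_S$ be the ideal sheaf with stalk $I'(f)$ at a singular point of
$C$ with local equation $f$, and with stalk $\ko_{S,x}$ elsewhere. It defines a finite
scheme $Z\subset C$ of degree $\tau'(C)=\sum_{x\in\Sing C}\tau'(C,x)$. For a curve
$\Gamma\subset S$ write $\ki_\Gamma=\ki\cdot\ko_\Gamma$, and put
\[
\kn=\ko_S(C)/\ko_S,\qquad \kn'_{C/S}=\ki_C\otimes\kn\subset\kn .
\]
The rule $f+\eps g\mapsto g/f$ identifies the Zariski tangent space of $H_S$ at $C$
with $H^0(C,\kn)$. By the definition of $I'$, it identifies that of $H'_S$ with
$H^0(C,\kn'_{C/S})$. Riemann--Roch gives
\begin{equation}\label{chi}
\chi(\kn'_{C/S})=\chi(\kn)-\tau'(C)=C^2+1-p_a(C)-\tau'(C).
\end{equation}
}\end{sub}

\begin{lemma}\label{hilb}
$\dim(H_S,C)\ge\chi(\kn)$.
\end{lemma}

\pf Write the local ring of $T=(H_S,C)$ as $P/\fa$, where $P=\C\{t_1,\dots,t_n\}$ has
maximal ideal $\fn$, $n=h^0(\kn)$ and $\fa\subset\fn^2$. The ideal $\fa$ is generated
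by $\dim J$ elements, where $J=\fa/\fn\fa$. So it suffices to show that
$\dim J\le h^1(\kn)$.

The germ $T^+$ with local ring $P/\fn\fa$ differs from $T$ only at the origin.
Locally along $C$, the universal family extends to $T^+$ by lifting its equation. Two
liftings differ by an element of $\ko_S\otimes J$, and they define the same subspace
exactly if this element lies in $f\ko_S\otimes J$. The local extensions thus form a
torsor under $\kn\otimes J$. Its class is a linear map $o:J^*\to H^1(C,\kn)$, and we
show that $o$ is injective.

If $o(\lambda)=0$, the family extends to the subspace $T_\lambda\subset T^+$ defined
by $\ker\lambda$. The extension is induced by a morphism $T_\lambda\to T$ which is
the identity on $T$, hence of the form $t_i\mapsto t_i+e_i$ with
$e_i\in J/\ker\lambda$. As $\fn e_i=0$, every $a\in\fa\subset\fn^2$ satisfies
$a(t)=a(t+e)=0$ on $T_\lambda$. So $\ker\lambda=J$.\eop

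\section{Dimension, smoothness and vanishing}

\begin{sub}\label{isod}{\rm
Let $\Gamma\subset S$ be a compact effective divisor. For a coherent sheaf $\kf$ on
$\Gamma$, Serre duality and adjunction (\cite{Ha}, III.7; \cite{BHPV}, Chapter II)
give
\begin{equation}\label{serre}
H^1(\Gamma,\kf)^*\cong\Hom\bigl(\kf,\ko_\Gamma(K_S+\Gamma)\bigr).
\end{equation}
Let $B$ be $\Gamma$ itself or, if $\Gamma$ is reduced, one of its irreducible
components. The {\sl isomorphism defect} along $B$ is
\[
\isod_B(\ki_\Gamma,\ko_\Gamma)=\sum_{x\in B}\ \min_\varphi\
\dim_\C\ \ko_{B,x}\big/\varphi(\ki_{\Gamma,x})\,\ko_{B,x},
\]
where $\varphi$ runs through the homomorphisms $\ki_{\Gamma,x}\to\ko_{\Gamma,x}$. We
omit the index if $B=\Gamma$. (One may require $\varphi$ to be injective: add to it
the multiplication by a general constant multiple of an equation of $B$.) Twisting
$\ki_\Gamma$ by a line bundle changes nothing, so for $\Gamma=C$ this is the number
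$\isod_B(\kn'_{C/S},\ko_C)$ of \cite{GL}, 3.4.
}\end{sub}

\begin{lemma}\label{length}
Let $L$ be a line bundle on $S$, and let $\varphi:\ki_\Gamma\to L|_\Gamma$ be a
homomorphism which is bijective at all but finitely many points of $B$. Then
\[
L\cdot B+\deg(Z\cap B)\;\ge\;\isod_B(\ki_\Gamma,\ko_\Gamma).
\]
\end{lemma}

\pf Neither $L|_B$ nor $\ki_B$ has non--zero sections of finite support, so $\varphi$
induces an injection $\ki_B\to L|_B$. Its cokernel has length
$\chi(L|_B)-\chi(\ki_B)$, which is the left--hand side. The stalk of the cokernel at
$x$ is one of the spaces over which the minimum is taken.\eop

\begin{theorem}[Greuel--Lossen]\label{main}
Let $C$ be a reduced compact curve on a smooth complex surface $S$, with irreducible
components $C_1,\dots,C_s$, and put $D_i=C-C_i$. In both cases $ea$ and $es$:
\begin{itemize}
\item[(i)] $\dim(H'_S,C)\ge C^2+1-p_a(C)-\tau'(C)$.

\item[(ii)] If $H^1(C,\kn'_{C/S})=0$, then equality holds in {\rm (i)} and $H'_S$ is
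smooth at $C$.

\item[(iii)] $H^1(C,\kn'_{C/S})=0$ provided that, for every $i$,
\[
-K_S\cdot C_i\;>\;\deg(Z\cap C_i)-\isod_{C_i}(\kn'_{C/S},\ko_C).
\]
Here $\deg(Z\cap C_i)=\sum_{x\in\Sing C}\dim_\C\bigl((\ko_{C,x}/I'(C,x))\otimes
\ko_{C_i,x}\bigr)$, and in the equianalytic case this number equals
$D_i\cdot C_i+\tau(C_i)$. Furthermore,
\[
\isod_{C_i}(\kn'_{C/S},\ko_C)\;\ge\;\#(C_i\cap\Sing C).
\]
\end{itemize}
\end{theorem}

\begin{sub}{\rm
{\bf Proof}: (i), (ii). Start with the universal family over $(H_S,C)$ and apply
Proposition \ref{local} to the singular points of $C$, one after the other. We get a
finite morphism $V\to(H_S,C)$ with $\dim V\ge\dim(H_S,C)-\tau'(C)$ which factors
through $(H'_S,C)$. Then $V\to(H'_S,C)$ is finite, too. With Lemma \ref{hilb} and
\ref{setup} we obtain
\[
\chi(\kn'_{C/S})\;\le\;\dim V\;\le\;\dim(H'_S,C)\;\le\;h^0(\kn'_{C/S}).
\]
By (\ref{chi}) this proves (i). If $H^1(C,\kn'_{C/S})=0$, the two ends agree. Then the
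dimension of $(H'_S,C)$ is that of its Zariski tangent space, which proves (ii).

\medskip
(iii). If $H^1(C,\kn'_{C/S})\ne0$, then (\ref{serre}) yields a non--zero homomorphism
$\ki_C\to\ko_C(K_S)$. As $C$ is reduced, it is generically bijective on some $C_i$.
Lemma \ref{length} then contradicts the inequality assumed for this $i$.

If $f_i$ and $g$ are local equations of $C_i$ and $D_i$, then
$j(f_ig)\,\ko_{C_i,x}=g\,j(f_i)\,\ko_{C_i,x}$. Since $g$ is a non--zerodivisor on
$C_i$, this ideal has colength $(D_i\cdot C_i)_x+\tau(C_i,x)$, which gives the formula
in the equianalytic case. The last assertion is Lemma \ref{positive} below.\eop
}\end{sub}

\begin{sub}{\rm
{\bf Plane curves.} Let $C\subset\P^2$ be reduced of degree $d\ge2$. Then
$C^2+1-p_a(C)=d(d+3)/2$ and $-K_S\cdot C_i=3\deg C_i$, so (iii) is a $3d$--criterion.
A second criterion arises if, following Shustin and \cite{GL}, we replace $C$ by a
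{\sl polar}, that is, by the divisor of a non--zero linear combination of the partial
derivatives of the homogeneous equation of $C$. Each polar contains $Z$, by Euler's
formula and since $j\subset I'$. The polars have only the singular points of $C$ in
common, so there are pencils of polars without fixed component.
}\end{sub}

\begin{corollary}\label{4d}
Let $C'$ be a polar of $C$ which is either reduced and irreducible, or a general
member of a pencil of polars without fixed component. Then
$H^1(C,\kn'_{C/\P^2})=0$ if
\[
4d\;>\;4+\tau'(C)-\isod(\ki_{C'},\ko_{C'}).
\]
\end{corollary}

\pf If $\Gamma$ is $C$ or a polar, the exact sequence
$0\to\ko_{\P^2}(d-\deg\Gamma)\to\ki(d)\to\ki_\Gamma(d)\to0$ gives
$H^1(\ki_\Gamma(d))\cong H^1(\ki(d))$. Suppose that this group is not zero. By
(\ref{serre}), each polar $\Gamma$ then carries a non--zero
$\varphi:\ki_\Gamma\to\ko_\Gamma(-4)$. It suffices to find a generically bijective one
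on $C'$, for then Lemma \ref{length} gives
$\tau'(C)-4(d-1)\ge\isod(\ki_{C'},\ko_{C'})$, a contradiction. If $C'$ is reduced and
irreducible, any non--zero $\varphi$ will do.

In the other case let $C'=\{p+cq=0\}$, with $p,q$ coprime and $c\in\C$ general, and
take $\varphi$ on $\Gamma=\{p=0\}$. The section $\varphi(q)$ of $\ko_\Gamma(d-5)$ is
the restriction of a form $r$, and $rg=q\,\varphi(g)$ on $\Gamma$ for all local
sections $g$ of $\ki$. Hence $r\ne0$ and $r\ki\subset(p,q)=(p+cq,q)$. So
multiplication by $r/q$ maps $\ki_{C'}$ to $\ko_{C'}(-4)$. It is generically bijective
unless $C'$ shares a component with $\{r=0\}$, which happens for finitely many $c$
only.\eop

This contains \cite{GL}, Corollary 3.12 (iv), and unions of concurrent lines need no
longer be excluded.

\section{Positivity of the local isomorphism defect}

The next lemma is contained in \cite{GL}, \S 4, for $I^{ea}$, and for $I^{es}$ if the
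singularity is quasihomogeneous. One argument covers all cases.

\begin{lemma}\label{positive}
If $x\in\Sing C$, every homomorphism $\varphi:\ki_{C,x}\to\ko_{C,x}$ has its image in
the maximal ideal. Hence $x$ contributes at least $1$ to
$\isod_{C_i}(\kn'_{C/S},\ko_C)$ for each $C_i$ through $x$.
\end{lemma}

\pf Let $f$ be a local equation, of order $m$. In both cases
$j(f)\subset I'(f)\subset\fm^{m-1}$ (Lemma \ref{ideal}). Suppose that $\varphi(g)=1$
for some $g\in I'(f)$, and let $a,b\in\ko$ represent $\varphi(f_u),\varphi(f_v)$. By
linearity,
\[
f_u\equiv ag,\qquad f_v\equiv bg\pmod f .
\]
So the vector field $b\partial_u-a\partial_v$ maps $f$ into $(f)$. Its flow preserves
$C$ and must fix the isolated singular point $x$, whence $a,b\in\fm$. But then
$f_u,f_v\in\fm^m$, which is impossible as $f$ has order $m$.\eop

\section{Applications and examples}

Theorem \ref{main} and Corollary \ref{4d} give at once the following known criteria.

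\begin{corollary}\label{appl}
$H'_S$ is smooth at $C$, of dimension $C^2+1-p_a(C)-\tau'(C)$, in each of these cases:
\begin{itemize}
\item[(i)] $C$ is irreducible and $\sum_{x\in\Sing C}(\tau'(C,x)-1)<-K_S\cdot C$;
\item[(ii)] $C\subset S=\P^2$ is reduced of degree $d$ and $\tau'(C)<4d-4$.
\end{itemize}
\end{corollary}

\begin{sub}{\rm
{\bf Examples}:
\begin{itemize}
\item[(a)] For the cusp $v^2-u^3$ the induction of \S 1 runs through four pairs, with
$(m,\dim W)=(2,2),(1,1),(1,0),(1,1)$. They cost $1,0,1,0$ dimensions, in total
$2=\tau^{es}=\tau$. For an irreducible plane curve with nodes and $k$ cusps,
\ref{appl} (i) is the classical condition $k<3d$.

\item[(b)] Let $C$ consist of five lines through the origin of $\C^2\subset\P^2$.
The algebra $\ko/j(f)$ is a graded complete intersection of two quartics. It has
dimension $16=4d-4$ and is non--zero in degree $6$. The polynomials of degree at most
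$5$ do not span it, so $H^1(C,\kn^{ea}_{C/\P^2})\cong H^1(\ki(5))\ne0$. Since
$j(f)=(f_u,f_v)$ becomes principal on each polar, the isomorphism defect is $0$. Hence
the inequality in Corollary \ref{4d} has to be strict.
\end{itemize}
}\end{sub}

\end{document}
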